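\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BIS}{\textnormal{\#BIS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\title{\bf Zero-Free Islands and Unboundedly Many Computational\\ Transitions in Ferromagnetic 2-Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximation algorithms based on zero-freeness start at a parameter where the partition function is trivial and move through a zero-free region. Shao and Ye conjectured that every zero-free region of a 2-spin system extends to such a point: to $\lambda=0$ when the field varies, and to $\beta\gamma=1$ when an edge activity varies. We disprove both conjectures. The same construction shows that ferromagnetic 2-spin systems with a uniform field need not have a computational threshold.
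\begin{enumerate}
\item {\bf Arbitrarily many zero-free islands.} For every $N$ there is a ferromagnetic interaction with $N$ annuli of complex fields on which the partition functions of all graphs are nonzero, strong spatial mixing holds, and Weitz's recursion gives an FPTAS. No zero-free region connects one of these annuli to another, to $0$, or to $\infty$. Unpinned trees of maximum degree three already enforce this separation.
\item {\bf Arbitrarily many computational transitions.} Between consecutive annuli there are intervals of positive fields where approximation is \BIS-hard on graphs of maximum degree three. Thus the problem alternates between easy and hard arbitrarily often as the field grows. All of this happens at fields where every regular tree has a unique Gibbs measure.
\end{enumerate}
The mechanism is arithmetic. At low temperature, easy and hard fields are distinguished by the positions of the integer multiples of one exponent relative to two others.
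\end{abstract}

\section{Introduction}

A 2-spin system on a finite simple graph $G=(V,E)$ has edge activities $\beta,\gamma$ and a uniform external field $\lambda$. Its partition function is
\[
Z_G(\beta,\gamma,\lambda)=\sum_{\sigma:V\to\{+,-\}}\beta^{m_+(\sigma)}\gamma^{m_-(\sigma)}\lambda^{n_+(\sigma)},
\]
where $m_\pm(\sigma)$ counts edges with both ends $\pm$ and $n_+(\sigma)$ counts vertices with spin $+$. For positive parameters the system is \emph{ferromagnetic} if $\beta\gamma>1$ and \emph{antiferromagnetic} if $\beta\gamma<1$. The partition function is trivial to compute when $\lambda=0$ or $\beta\gamma=1$.

These trivial points anchor the theory of deterministic approximation. Barvinok's method \cite{Bar,PR17} expands $\log Z_G$ around one of them and continues the expansion through a zero-free region. Weitz's method \cite{Wei} uses strong spatial mixing (SSM) instead. Building on Regts \cite{Reg}, Shao and Ye \cite{SY} derived SSM from zero-freeness with pinned vertices, provided that the region reaches $\lambda=0$ or $\beta\gamma=1$. They asked what makes these points special, and conjectured that the proviso is automatic. Their Conjecture~1 says that, for fixed $\beta,\gamma$, every zero-free region in $\lambda$ lies in a zero-free region containing $0$. (The spins may be exchanged, which replaces $0$ by $\infty$.) Their Conjecture~2 says the same in the variable $\beta$, with $1/\gamma$ in place of $0$. For the hard-core model, connectivity of the zero-free locus had been conjectured by de Boer, Buys, Guerini, Peters and Regts \cite{dBB}.

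There is a parallel question about complexity. For antiferromagnetic systems, uniqueness on regular trees decides approximability away from the critical parameters \cite{LLY,SS}. For ferromagnetic systems with $\beta>\gamma$, there are algorithms when $\lambda$ is large \cite{GJP,GL,GLL}, and approximation is \BIS-hard when $\lambda$ is small \cite{LLZ}. Here \BIS\ is the problem of counting independent sets in bipartite graphs. Both lines of work suggest the following question.
\emph{Is the tractable range of a 2-spin system a single phase, attached to a trivial point and ending at a threshold?}

\subsection*{Islands and computational transitions}

We show that the answer is no, and that the number of phases is unbounded even at maximum degree three. Graphs of maximum degree at most three are called \emph{subcubic}. All annuli are open and centered at $0$.

\begin{theorem}\label{thm:main}
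For every $N\ge1$ there are positive rationals $\beta,\gamma$ with $\beta\gamma>1$, and disjoint annuli
\[
B_1,\ A_1,\ B_2,\ A_2,\ \dots,\ A_N,\ B_{N+1}
\]
in the $\lambda$-plane, listed from the inside outwards, with the following properties.
\begin{enumerate}
\item For $\lambda\in A_j$, the partition function of every graph with every pinning is nonzero, and SSM holds on the family of all graphs. For $\lambda\in A_j\cap\mathbb{Q}(i)$ there is an FPTAS on all graphs.
\item Let $U\subseteq\C$ be a connected open set on which $Z_T\ne0$ for every unpinned subcubic tree $T$. If $U$ meets some $A_j$, then it meets no $B_i$.
\item There are nonempty open intervals $I_1,\dots,I_{N+1}$ of positive fields, occurring in the order $I_1,A_1,I_2,\dots,A_N,I_{N+1}$, such that for every rational $\lambda\in I_j$, approximating $Z_G$ on unpinned subcubic graphs is \BIS-hard.
\item At every positive field in any $A_j$, $B_j$ or $I_j$, every infinite regular tree has a unique Gibbs measure.
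\end{enumerate}
\end{theorem}

\begin{remark}
By items 1 and 2, the zero-free locus has at least $N$ bounded components that do not contain $0$. This holds for graphs of maximum degree $\Delta$ for each $\Delta\ge3$, and for all graphs, with or without pinnings. Hence Conjecture~1 of \cite{SY} fails for each of these families, also after exchanging the spins. By items 1 and 3, there is no computational threshold in $\lambda$ for this interaction unless \BIS\ has an FPRAS.
\end{remark}

One might hope to reach such an island by varying an edge activity instead. Our second theorem blocks all three coordinate directions at once.

\begin{theorem}\label{thm:three}
There is a positive rational triple $(\beta_0,\gamma_0,\lambda_0)$ with $\beta_0\gamma_0>1$ such that the conclusions of Theorem~\ref{thm:main}(1) hold throughout a neighborhood of it in $\C^3$, with the FPTAS at Gaussian rational points, and the following is true. Vary one parameter and fix the other two. Let $U$ be a connected open set containing the original value of that parameter, on which $Z_T\ne0$ for all unpinned subcubic trees. Then:
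\begin{enumerate}
\item if $\lambda$ varies, $U$ is bounded and $0\notin\overline U$;
\item if $\beta$ varies, $1/\gamma_0\notin\overline U$;
\item if $\gamma$ varies, $1/\beta_0\notin\overline U$.
\end{enumerate}
\end{theorem}

This disproves Conjecture~2 of \cite{SY}. It also gives an open set of parameters where SSM holds although none of the three cases of their main implication applies. We do not settle their Conjecture~3, which concerns the Ising model, or the hard-core conjecture of \cite{dBB}.

\subsection*{Related work}

For ferromagnetic systems with $\gamma\le1<\beta$, Guo and Lu \cite{GL} gave an FPTAS on all graphs when
\[
1/\lambda<\lambda_c:=(\beta/\gamma)^{\sqrt{\beta\gamma}/(\sqrt{\beta\gamma}-1)}.
\]
Feng, Guo and Yang \cite{FGY} recently studied Markov chains below the same value. The zero-free regions of Guo, Liu and Lu \cite{GLL} are neighborhoods of intervals starting at the trivial field. In our annuli, $1/|\lambda|$ exceeds $\lambda_c$ by a positive power of $\beta\gamma$.

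Guo and Lu already observed that irregular trees matter in the ferromagnetic case. If the input may assign different fields to different vertices, subject only to a common bound, then difficulty is monotone in that bound by definition. Theorem~\ref{thm:main} concerns the uniform-field problem of Goldberg, Jerrum and Paterson \cite{GJP} and of Liu, Lu and Zhang \cite{LLZ}.

For antiferromagnetic systems, Li, Lu and Yin \cite{LLY} showed that uniqueness need not be monotone in the degree. Each degree contributes at most one interval of non-uniqueness, so subcubic graphs have at most one such interval of fields. The alternation in Theorem~\ref{thm:main} has a different source, since no regular tree undergoes a phase transition there.

Shao and Shi \cite{ShS} obtained a Weitz-type FPTAS on the whole Lee--Yang region. Peters, Regts and Reppekus \cite{PRR} studied the passage from correlation decay to zero-freeness for the hard-core model. Neither result concerns components that are cut off from the trivial points.

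\subsection*{An approach through exponents}

Let $\beta\gamma\approx\Lambda^c$, $1/\gamma\approx\Lambda^s$ and $|\lambda|\beta/\gamma\approx\Lambda^{-d}$, where $\Lambda$ is large and $0<d<c<s$. On the scale of exponents, the tree recursion is piecewise linear. A vertex transmits influence only while its exponent lies in $(0,c)$. A vertex with one child lowers the exponent by $d$. A vertex with two children raises it by at least $s-d$, and a vertex with more children is frozen.

Suppose that $c<(j+1)d<s$. Then $j+1$ consecutive steps cannot all go down, and a single step up makes the net change over these steps positive. So influence dies after a bounded distance. If instead $(j+1)d$ is slightly larger than $s$, the cubic tree with each edge subdivided $j$ times has two stable phases. Changing $\lambda$ changes only $d$. When $s/c$ is close to $1$, the two situations alternate for many values of $j$.

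We use several established ideas: Weitz's recursion \cite{Wei}, degree-weighted truncation \cite{LLY}, Montel's theorem for ratios \cite{PR19,Reg}, and the implementation of fields by overlapping contractions, as in Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS}. Our hardness reduction starts from a theorem of Cai et al.\ \cite{CGG}.

\subsection*{Organization}

Section~\ref{sec:pre} contains definitions and quoted results. Section~\ref{sec:exp} compares the tree recursion with its exponents. Sections~\ref{sec:win}, \ref{sec:wall} and~\ref{sec:hard} prove the algorithmic, separation and hardness statements, respectively. Section~\ref{sec:proofs} combines them, and Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and definitions}

Throughout, $\beta\gamma\lambda\neq0$. A \emph{pinning} $\sigma$ fixes the spins of some vertices, and the remaining vertices are \emph{free}. We write $Z_G^\sigma$ for the sum over configurations extending $\sigma$. We omit the field at pinned vertices, which changes $Z_G^\sigma$ only by a power of $\lambda$. For a free vertex $v$, let $Z^{\sigma,\pm}_{G,v}$ be the part of the sum in which $v$ has spin $\pm$, and put
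\[
R^\sigma_{G,v}=Z^{\sigma,+}_{G,v}/Z^{\sigma,-}_{G,v},\qquad P^\sigma_{G,v}=R^\sigma_{G,v}/(1+R^\sigma_{G,v}).
\]

\begin{definition}[SSM, as in \cite{SY}]
SSM holds on a family of graphs if there are $C>0$ and $r>1$ such that $|P^\sigma_{G,v}-P^\tau_{G,v}|\le Cr^{-D}$ for all graphs $G$ in the family, all pinnings $\sigma,\tau$, and all vertices $v$ free in both. Here $D$ is the distance from $v$ to the nearest vertex whose status (free, $+$ or $-$) differs in $\sigma$ and $\tau$.
\end{definition}

An FPTAS returns $Z_Ge^{\xi}$ with $|\xi|\le\varepsilon$, deterministically and in time polynomial in $|V|$ and $1/\varepsilon$. Hardness for \BIS\ is under approximation-preserving reductions.

\subsection{Weitz's recursion}

Let $h(R)=(\beta R+1)/(R+\gamma)$. Let $v$ be free, with neighbors $w_1,\dots,w_k$. Replace $v$ by $k$ pendant copies, one at each neighbor. Obtain the pinned graph $G_i$ by pinning copies $1,\dots,i-1$ to $-$, pinning copies $i+1,\dots,k$ to $+$, and deleting copy $i$. Changing the copies from $+$ to $-$ one at a time gives
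\begin{equation}\label{eq:weitz}
R_{G,v}=\lambda\prod_{i=1}^k h(R_{G_i,w_i}).
\end{equation}
A pinned $w_i$ contributes $\beta$ or $1/\gamma$, according to its spin. This identity is valid whenever all pinned graphs with fewer free vertices have nonzero partition functions.

Unfolding \eqref{eq:weitz} produces the self-avoiding walk (SAW) tree of $G$ at $v$ \cite{Wei}. It is a \emph{pinned tree}, by which we mean a finite rooted tree whose root is free and in which some leaves are pinned. We say that two pinned trees \emph{agree to depth $D$} if they have the same vertices at depths at most $D$ and the same statuses at depths less than $D$. If two pinnings of $G$ first differ at distance $D$ from $v$, their SAW trees agree to depth $D$.

We use the coordinates
\[
q=\beta\gamma,\qquad t=1/\gamma,\qquad a=\lambda\beta/\gamma,\qquad z=\beta R.
\]
Then $\beta=qt$ and $h(R)=tH(z)$, where $H(z)=(1+z)/(1+z/q)$. In a pinned tree, a free vertex $v$ with $k_v$ children has \emph{value} $z_v$ and \emph{message} $\eta_v$ given by
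\begin{equation}\label{eq:rec}
z_v=a\,t^{k_v-1}\prod_{w\text{ child of }v}\eta_w,\qquad \eta_v=H(z_v).
\end{equation}
A leaf pinned to $+$ has message $q$, and a leaf pinned to $-$ has message $1$. We will also need
\begin{equation}\label{eq:chi}
\chi(z):=\frac{zH'(z)}{H(z)}=\frac{z}{1+z}-\frac{z/q}{1+z/q}=\frac1{1+z/q}-\frac1{1+z}.
\end{equation}

\subsection{Tools from complex analysis and complexity}

\begin{theorem}[Montel]
A family of holomorphic maps from an open subset of $\C$ to the Riemann sphere that omit $0$, $1$ and $\infty$ is normal in the spherical metric.
\end{theorem}

\begin{theorem}[Cai et al.\ \cite{CGG}, the case of degree three]\label{thm:cai}
Let $\beta',\gamma'>0$ satisfy $\beta'\gamma'<1$ and $\beta'\ne\gamma'$. Suppose that the positive fixed point of $x\mapsto((\beta'x+1)/(x+\gamma'))^2$ has derivative less than $-1$. Then approximating $Z_G(\beta',\gamma',1)$ on bipartite subcubic graphs is \BIS-hard.
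\end{theorem}

\section{Exponents control the tree recursion}\label{sec:exp}

\begin{definition}[Profiles, windows and walls]
A \emph{profile} is a real triple $(c,s,d)$ with $0<d<c<s$. It is \emph{generic} if $c,s,d$ are linearly independent over $\mathbb Q$. For an integer $j\ge1$, it is a
\begin{align*}
&\text{\emph{$j$-window} if}&& c<(j+1)d<s,\\
&\text{\emph{$j$-wall} if}&& s<(j+1)d\quad\text{and}\quad(2j+1)d<c+s.
\end{align*}
Complex parameters $(\beta,\gamma,\lambda)$ \emph{fit} the profile at scale $\Lambda>1$ if $|q|\Lambda^{-c}$, $|t|\Lambda^{-s}$ and $|a|\Lambda^{d}$ all lie in $(1/2,2)$.
\end{definition}

Fitting is an open condition and places no restriction on the arguments of the parameters. Given a profile, define the \emph{exponents} of a pinned tree by
\begin{equation}\label{eq:trop}
x_v=(k_v-1)s-d+\sum_{w\text{ child of }v}m_w,\qquad m_v=\min\{c,\max\{0,x_v\}\}.
\end{equation}
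A leaf pinned to $+$ has $m_v=c$, and a leaf pinned to $-$ has $m_v=0$. A free vertex is \emph{active} if $0<x_v<c$, and \emph{frozen} otherwise. If $k_v\ge3$, then $x_v\ge2s-d>c$, so active vertices have at most two children. A tree is \emph{$L$-tame} if every downward path of active vertices has at most $L$ vertices.

\begin{lemma}\label{lem:margin}
Fix a generic profile and $L\ge1$. The numbers $m_v$ in $L$-tame trees range over a finite set. Moreover, there is $\nu>0$ such that, for every free vertex of every $L$-tame tree, $x_v$ has distance at least $\nu(k_v+1)$ from $\{0,c,c+s\}$.
\end{lemma}
\begin{proof}
A vertex that is not active has $m_v\in\{0,c\}$. For an active vertex, $m_v$ is obtained from these two numbers by at most $L$ rounds of \eqref{eq:trop} with $k\le2$. This proves finiteness. It also shows that each $m_v$ is an integer combination of $c,s,d$ in which $d$ has a nonpositive coefficient. In $x_v$, the coefficient of $d$ is therefore negative, so $x_v\notin\{0,c,c+s\}$. For bounded $k_v$ there are only finitely many possible $x_v$. For large $k_v$, use $x_v\ge(k_v-1)s-d$.
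\end{proof}

The \emph{error} of a nonzero message $\eta_v$ is $\big|\log|\eta_v|-m_v\log\Lambda\big|$. A \emph{cut} is a set $W$ of free non-root vertices, none an ancestor of another. An \emph{$E$-perturbation} at $W$ prescribes arbitrary complex messages of error at most $E$ on $W$, discards the vertices below $W$, and evaluates \eqref{eq:rec} on the remaining vertices. Exponents always refer to the original tree. The empty cut gives the unperturbed recursion.

\begin{lemma}\label{lem:size}
Fix a generic profile, $L\ge1$ and $E\ge2$. Put $E'=2^L(E+6)$ and $\theta=\Lambda^{-\nu/2}$. For all sufficiently large $\Lambda$, all fitting parameters, and every $E$-perturbation of an $L$-tame tree, the recursion is well defined and every message has error at most $E'$. Furthermore, for each remaining free vertex $v\notin W$ and each pair
\[
(y,\xi)\in\{(z_v,\,x_v),\ (z_v/q,\,x_v-c),\ (z_v/\beta,\,x_v-c-s)\},
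\]
we have
\begin{equation}\label{eq:sep}
|y|\le\theta^{k_v+1}\ \text{ if }\xi<0,\qquad |y|\ge\theta^{-(k_v+1)}\ \text{ if }\xi>0.
\end{equation}
\end{lemma}
\begin{proof}
Take $\Lambda$ so large that $E'+4\le(\nu/2)\log\Lambda$. In particular $\theta\le1/2$. Let $i(v)\le L$ be the largest number of vertices on a downward active path starting at $v$, with $i(v)=0$ if $v$ is not active. We prove from the leaves upwards that \eqref{eq:sep} holds and that the error at $v$ is at most $2^{i(v)}(E+6)-6$. The error bound is immediate on $W$ and at pinned leaves.

Let $v\notin W$ be free, with $k$ children. By \eqref{eq:rec},
\begin{equation}\label{eq:err}
\big|\log|z_v|-x_v\log\Lambda\big|\le k+2+\sum_{w\text{ child of }v}\operatorname{error}(w).
\end{equation}
Thus each of the three pairs satisfies $\big|\log|y|-\xi\log\Lambda\big|\le(k+1)(E'+4)$. Since $|\xi|\ge\nu(k+1)$ by Lemma~\ref{lem:margin}, this gives \eqref{eq:sep}.

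Now write
\[
H(z)=\frac{1+z}{1+z/q}=z\,\frac{1+1/z}{1+z/q}=q\,\frac{1+1/z}{1+q/z}.
\]
In the cases $x_v<0$, $0<x_v<c$ and $x_v>c$, respectively, \eqref{eq:sep} shows that $|H(z_v)|$ is within a factor $3$ of $1$, $|z_v|$ and $|q|$. So a frozen vertex has error at most $\log6<2$. An active vertex has $k\le2$, and by \eqref{eq:err} its error is at most
\[
6+2\big(2^{i(v)-1}(E+6)-6\big)=2^{i(v)}(E+6)-6.\qedhere
\]
\end{proof}

\section{Windows give zero-freeness, SSM and an FPTAS}\label{sec:win}

Throughout this section, $(c,s,d)$ is a generic $j$-window.

\begin{lemma}\label{lem:tame}
There is $L$ such that every pinned tree is $L$-tame. Moreover, $m_w$ is determined by the statuses and numbers of children of the vertices at most $L$ levels below $w$.
\end{lemma}
\begin{proof}
Follow an active path upwards. On entering a vertex with one child, the exponent falls by $d$. On entering a vertex with two children, it rises by at least $s-d$.

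Consider $j+1$ consecutive steps. They cannot all be of the first kind, because $(j+1)d>c$. So together they raise the exponent by at least $\kappa:=s-(j+1)d>0$. The path thus contains fewer than $c/\kappa$ such consecutive blocks, and we may take $L=\lceil(j+1)(1+c/\kappa)\rceil$.

This argument remains valid if the numbers $m$ at depth $L+1$ below $w$ are replaced by arbitrary variables in $[0,c]$. The resulting $m_w$ is a continuous piecewise linear function of these variables. If it were nonconstant, then at a generic point of some linear piece a partial derivative would be nonzero. By the chain rule, all $L+1$ vertices on the path from $w$ to the parent of that variable would be active. This is impossible.
\end{proof}

Put $E=2^{L+3}$, and let $\Lambda$ be large enough for Lemma~\ref{lem:size} with this $E$. Applying that lemma with the constant $2$ and the empty cut shows that all unperturbed messages have error at most $E$.

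For a vertex $w$, define its \emph{weight} as
\[
\omega(w)=\sum_v(k_v+1),
\]
where $v$ ranges over the vertices strictly between the root and $w$.

\begin{lemma}\label{lem:decay}
For sufficiently large $\Lambda$ there is a constant $C$ with the following property. Let $W$ be a cut with $\omega(w)\ge K$ for all $w\in W$. Let two $E$-perturbations at $W$ give root ratios $R,R'$ and marginals $P,P'$. If the root has $k$ children, then
\[
|P-P'|\le C2^{-K},\qquad \frac{1+R'}{1+R}=e^\xi\ \text{ with }\ |\xi|\le Ck\,2^{-K}.
\]
\end{lemma}
\begin{proof}
Let $\eta_w,\eta'_w$ be the prescribed messages, and let $\ell_w$ be the principal logarithm of $\eta'_w/\eta_w$. Then $|\ell_w|\le2E+\pi$. For each $y\in[0,1]$, the messages $\eta_we^{y\ell_w}$ form an $E$-perturbation, so \eqref{eq:sep} holds along the whole interpolation. The chain rule gives
\[
\frac{d}{dy}\log R=\sum_{w\in W}\ell_w\prod_v\chi(z_v),
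\]
where $v$ again ranges strictly between the root and $w$. Since $\sum_{w\in W}\prod_vk_v^{-1}\le k$, we obtain
\[
\Big|\frac{d}{dy}\log R\Big|\le(2E+\pi)\,k\,2^{-K}\max_{w\in W}\prod_v f_v,
\qquad f_v:=2^{k_v+1}k_v|\chi(z_v)|.
\]

By \eqref{eq:chi} and \eqref{eq:sep}, an active vertex has $|\chi(z_v)|\le3$, and hence $f_v\le48$. A frozen vertex has $|\chi(z_v)|\le4\theta^{k_v+1}$. For large $\Lambda$ this gives $f_v\le4(4\theta)^{k_v+1}\le48^{-L}$. Runs of active vertices have length at most $L$, so $\prod_vf_v\le48^L$.

At the root, \eqref{eq:sep} applies to $R=z/\beta$. It gives $|P|\le2$ and $|P(1-P)|\le4\theta^{k+1}$. Both claims now follow by integrating
\[
dP=P(1-P)\,d\log R,\qquad d\log(1+R)=P\,d\log R,
\]
and using $k\theta^{k+1}\le1$ for the first.
\end{proof}

\begin{corollary}\label{cor:agree}
If two pinned trees agree to depth $D$, their root marginals differ by at most $C'2^{-D}$, where $C'$ does not depend on the trees.
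\end{corollary}
\begin{proof}
Marginals have modulus at most $2$, so we may assume $D\ge L+2$. Let $W$ be the set of free vertices at depth $D-L-1$. By Lemma~\ref{lem:tame}, the numbers $m_w$ for $w\in W$ are the same in both trees. The true messages of either tree therefore form an $E$-perturbation of the first tree. Apply Lemma~\ref{lem:decay} with $K=2(D-L-2)$.
\end{proof}

\begin{theorem}\label{thm:window}
Fix a generic window. For all sufficiently large $\Lambda$ and all fitting parameters, $Z_G^\sigma\ne0$ for every graph and pinning, and SSM holds on all graphs. If the parameters lie in $\mathbb Q(i)$, there is an FPTAS on all pinned graphs.
\end{theorem}
\begin{proof}
We show by induction on the number of free vertices that $Z_G^\sigma\ne0$ and that each ratio equals the root ratio of its SAW tree. With no free vertices, $Z_G^\sigma$ is a nonzero monomial. Otherwise, choose a free vertex $v$. The induction hypothesis justifies \eqref{eq:weitz} and gives $Z^{\sigma,-}_{G,v}\ne0$. By \eqref{eq:sep}, $|R^\sigma_{G,v}|\ne1$. Hence
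\begin{equation}\label{eq:tel}
Z_G^\sigma=Z_{G,v}^{\sigma,-}(1+R^\sigma_{G,v})\ne0.
\end{equation}
SSM now follows from Corollary~\ref{cor:agree}.

For the algorithm, let $n=|V|$. Repeated use of \eqref{eq:tel} expresses $Z_G^\sigma$ as a known monomial times at most $n$ factors $1+R$. To estimate one factor, explore its SAW tree and cut each branch at the first free vertex of weight at least $K$. At each cut vertex $w$, prescribe a rational number within a factor $2$ of $\Lambda^{m_w}$.

Only a bounded number of tree vertices must be inspected to find this number. Indeed, $m_w$ is local by Lemma~\ref{lem:tame}, and a vertex with at least three children has $m=c$ regardless of its descendants. The required rational numbers can therefore be stored in a finite table.

By Lemma~\ref{lem:decay}, some $K=O(\log(n/\varepsilon))$ gives logarithmic error at most $\varepsilon/n$ in each factor. Let $F(K)$ bound the number of expanded vertices in the subtree of one child of the root. It satisfies $F(K)=0$ for $K\le0$, and $F(K)\le\max_k\{1+kF(K-k-1)\}$ otherwise. Thus $F(K)\le2^K$. Each vertex has at most $n$ children, so the explored tree has polynomial size. Exact rational evaluation of \eqref{eq:rec} on it takes polynomial time.
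\end{proof}

\section{Walls separate zero-free regions}\label{sec:wall}

A \emph{link} is a path with $j$ inner vertices. Let $(c,s,d)$ be a generic $j$-wall and put $u=s-d>0$. The wall inequalities say that
\begin{equation}\label{eq:wall}
u<jd<(c+u)/2.
\end{equation}
In particular, $u<jd<c$.

Let $T_0^-$ be a single vertex, so its exponent is negative. Let $T_0^+$ be a complete binary tree whose root exponent exceeds $c$. Such a tree exists: each additional level replaces $x$ by $u+2\min\{c,\max\{0,x\}\}$. Obtain $T^\pm_{n+1}$ by joining a new root through two links to the roots of two copies of $T_n^\pm$. All these trees are unpinned and subcubic, and their roots have degree at most two. Write $R_n^\pm$ for the root ratios.

\begin{lemma}\label{lem:two}
For sufficiently large $\Lambda$, all parameters fitting this wall, and all $n\ge1$, we have $|R_n^-|\le|\gamma|/2$ and $|R_n^+|\ge2|\gamma|$.
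\end{lemma}
\begin{proof}
Passing through a link replaces $m$ by $\max\{0,m-jd\}$. By \eqref{eq:wall} and induction, the root exponent of $T_n^-$ is $u<c$, and that of $T_n^+$ is $u+2(c-jd)>c$.

In $T_n^-$, the top inner vertex of each link is frozen. In $T_n^+$, the root of each copy of each $T_i^+$ is frozen. Hence all these trees are $L$-tame for one fixed $L$. Apply \eqref{eq:sep} to $z/q=R/\gamma$ at the root.
\end{proof}

\begin{theorem}\label{thm:wall}
Fix a generic window and a generic wall, and let $\Lambda$ be sufficiently large. Vary one of $\beta,\gamma,\lambda$ and fix the other two. Let $U\subseteq\C$ be a connected open set on which $Z_T\ne0$ for all unpinned subcubic trees. Then $U$ cannot contain both a point fitting the window and a point fitting the wall.
\end{theorem}
\begin{proof}
Suppose that it contains both. Let $T$ be one of the trees $T_n^\pm$, and let $Z^+,Z^-$ be its partition sums with the root spin fixed. Attach a pendant path with $i\in\{0,1,2\}$ new vertices to the root. The resulting tree is subcubic, and its partition function is $\alpha_iZ^++\alpha_i'Z^-$, where
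\[
(\alpha_0,\alpha_0')=(1,1),\qquad
(\alpha_{i+1},\alpha_{i+1}')=(\beta\lambda\alpha_i+\alpha_i',\ \lambda\alpha_i+\gamma\alpha_i').
\]
Thus $Z^+$ and $Z^-$ have no common zero in $U$, and their ratio omits the three values $-\alpha_i'/\alpha_i$.

The quotients $\alpha_i/\alpha_i'$ are $1$, $h(\lambda)$ and $h(\lambda h(\lambda))$. They are distinct at a point fitting the window. Indeed, Lemma~\ref{lem:size} shows that the last two have modulus greater than $1$ there, and they differ because $h$ is injective. So the three omitted values are distinct outside a finite set.

Remove that finite set from $U$. The remaining set $U'$ is connected. It still contains open sets of window points and of wall points, because fitting is an open condition. On $U'$, a holomorphic family of M\"obius maps sends the omitted values to $0,1,\infty$. By Montel's theorem, there is a subsequence along which $R_n^+$ and $R_n^-$ converge to holomorphic maps $R^+$ and $R^-$ from $U'$ to the sphere.

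The trees $T_n^+$ and $T_n^-$ agree to a depth that tends to infinity. Corollary~\ref{cor:agree} therefore gives $R^+=R^-$ on the open set of window points. By the identity theorem, they are equal throughout $U'$. This contradicts Lemma~\ref{lem:two} at a wall point.
\end{proof}

\section{Walls contain hard fields}\label{sec:hard}

All parameters in this section are positive. Fix $0<c<s$ and $j\ge1$ with $js<(j+1)c$. Then the values of $d$ that give a $j$-wall form the nonempty interval
\[
J_j=\Big(\frac{s}{j+1},\ \frac{c+s}{2j+1}\Big).
\]
Cross-multiplication shows that $J_j$ contains $d_j^*=(2s+c)/(3j+2)$.

\begin{theorem}\label{thm:hard}
Fix a closed interval $J\subset J_j$ with $d_j^*$ in its interior. Let $\Lambda$ be sufficiently large, and let $\beta,\gamma$ be positive rationals with $q\Lambda^{-c},\,t\Lambda^{-s}\in(1/2,2)$. Then there is a nonempty open interval $I$ of fields, all satisfying $-\log_\Lambda a\in J$, such that approximating $Z_G(\beta,\gamma,\lambda)$ on unpinned subcubic graphs is \BIS-hard for every rational $\lambda\in I$.
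\end{theorem}

We first identify an Ising model on subdivided cubic graphs. We then implement small fields of both signs and apply Theorem~\ref{thm:cai}.

\subsection{An effective Ising model}

Sum over the inner vertices of a link, leaving the spins of its ends fixed. This gives a positive symmetric matrix $M$, which we write as
\[
M=\mathrm{const}\cdot
\begin{pmatrix}\rho&0\\0&1\end{pmatrix}
\begin{pmatrix}B&1\\1&B\end{pmatrix}
\begin{pmatrix}\rho&0\\0&1\end{pmatrix},
\qquad B=\frac{\sqrt{M_{++}M_{--}}}{M_{+-}},\quad \rho=\sqrt{\frac{M_{++}}{M_{--}}}.
\]
Call a vertex with three incident links a \emph{junction}. Junctions interact as an Ising model with edge activity $B$ and field $\mu=\lambda\rho^3$. Put $\tau=(B-1)/(B+1)$.

\begin{lemma}\label{lem:star}
For large $\Lambda$ there is a field $\lambda^*$, with $-\log_\Lambda a$ in the interior of $J$, at which $\mu=1$, $2\tau^3>1$, $\rho>t>1$ and $at\ge8$.
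\end{lemma}
\begin{proof}
Write $a=\Lambda^{-d}$ with $d\in J$. Then $a<1$, and $qa^j$ tends to infinity with $\Lambda$, uniformly on $J$, by \eqref{eq:wall}. Remove from $M$ the factor $\gamma^{j+1}$ and a factor $t$ for each end with spin $+$. In what remains, each inner $+$ vertex has weight $a/q$ and each $(+,+)$ edge has weight $q$.

A maximal run of $i$ inner $+$ vertices thus has weight $a^iq^{e-1}$, where $e$ is the number of $+$ ends adjacent to the run. This weight is at most $1$ unless the whole link, including its ends, is $+$. In that case it equals $qa^j$. The configuration with all inner spins $-$ has weight $1$. Up to factors bounded in terms of $j$, we conclude that
\[
B\asymp(qa^j)^{1/2},\qquad \rho\asymp t(qa^j)^{1/2},\qquad
\mu\asymp\Lambda^{\,s+c/2-(1+3j/2)d}.
\]
The last exponent changes sign at $d_j^*$. For large $\Lambda$, continuity gives an interior point of $J$ where $\mu=1$. The other assertions follow from $B\to\infty$, $\rho/t\to\infty$ and $at\asymp\Lambda^{s-d}$.
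\end{proof}

\subsection{Implementing fields of both signs}

A \emph{gadget} is an unpinned subcubic graph with a root of degree at most two. If its root ratio is $R$, its \emph{bias} is $X=\log(\rho R)$. Attaching its root to a junction through a link multiplies the effective field $\mu$ of that junction by $e^{\psi(X)}$, where
\[
\psi(X)=\log\frac{Be^X+1}{e^X+B}.
\]
The function $\psi$ is odd, and $0<\psi'\le\psi'(0)=\tau<1$. Joining a new root through links to two gadgets with biases $X_1,X_2$ produces a gadget with bias
\begin{equation}\label{eq:join}
\log\mu+\psi(X_1)+\psi(X_2).
\end{equation}

\begin{lemma}\label{lem:gadget}
There are $\delta>0$ and a neighborhood of $\lambda^*$ with the following property. For each rational $\lambda$ in this neighborhood, each fixed algebraic $e^X$ with $|X|\le\delta$, and each $\varepsilon>0$, a gadget with bias within $\varepsilon$ of $X$ can be constructed in time polynomial in $1/\varepsilon$.
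\end{lemma}
\begin{proof}
We first construct gadgets of negative, positive and zero bias at $\lambda^*$.

A single vertex has bias $\log(\lambda\rho)=-2\log\rho<0$.

For positive $z$ we have
\begin{equation}\label{eq:Hlow}
H(z)\ge1,\qquad H(z)\ge\min\{z,q\}/2.
\end{equation}
Since $at\ge8$, the root values $z_i$ of complete binary trees satisfy $z_1\ge8$ and $z_{i+1}\ge2\min\{z_i,q\}^2$. Some $z_i$ is therefore at least $q$. That tree has $R\ge\gamma$, so its bias is at least $\log(\rho/t)>0$.

For zero bias, subdivide one edge of $K_4$ by a new root vertex, and then replace all seven edges by links. The effective Ising model is invariant under flipping all spins because $\mu=1$. Hence this gadget has bias $0$.

By \eqref{eq:join}, combining a gadget with the zero-bias gadget replaces its bias $X$ by $\psi(X)$. Iterating, we obtain gadgets with biases $Y_-<0<Y_+$ as close to $0$ as we wish. Consider the increasing contractions
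\[
f_\pm(X)=\log\mu+\psi(X)+\psi(Y_\pm),
\]
and let $X_\pm$ be their fixed points. Then $X_-<0<X_+$. Since $\tau>1/2$, we can choose $Y_\pm$ small enough that $\psi'>1/2$ on $[X_-,X_+]$. Keep these two gadgets fixed. All the strict inequalities persist for $\lambda$ near $\lambda^*$, and $[X_-,X_+]$ contains a fixed interval $[-\delta,\delta]$.

The images of $[X_-,X_+]$ under $f_-$ and $f_+$ contain its left and right endpoints, respectively. Each has more than half its length, so together they cover it. Consequently, every $X$ in this interval equals $f_{i_1}\circ\dots\circ f_{i_n}(X')$ for some signs $i_1,\dots,i_n$ and some $X'$ in the interval. Replacing $X'$ by $Y_+$ changes the result by $O(\tau^n)$. By \eqref{eq:join}, the new value is the bias of a gadget of size $O(n)$. Take $n=O(\log(1/\varepsilon))$ and search all $2^n$ sign sequences.
\end{proof}

\subsection{The reduction}

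\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Consider a chain of three links whose two middle junctions have effective fields $p$ and $p'$. Summing out these junctions gives the effective Ising matrix
\begin{align*}
Q_{++}&=B(B^2pp'+p+p'+1),& Q_{+-}&=B^2pp'+B^2p+p'+B^2,\\
Q_{-+}&=B^2pp'+p+B^2p'+B^2,& Q_{--}&=B(pp'+p+p'+B^2).
\end{align*}
Its determinant is $pp'(B^2-1)^3>0$, and $Q_{+-}-Q_{-+}=(B^2-1)(p-p')$.

Given $p$, define $p'$ by the linear equation $\mu^{2/3}Q_{++}=Q_{--}$. At $\lambda^*$ its solution is $p'=1/p$, and the solution varies continuously near $\lambda^*$. Put
\[
\beta'=\mu^{1/3}Q_{+-}/Q_{--},\qquad \gamma'=\mu^{1/3}Q_{-+}/Q_{--}.
\]
Then $\beta'\gamma'<1$, and $\beta'\ne\gamma'$ whenever $p\ne p'$.

At $\lambda=\lambda^*$ and $p=1$, we have $\beta'=\gamma'=(1-\tau^3)/(1+\tau^3)$. The derivative in Theorem~\ref{thm:cai} is then $-2\tau^3<-1$. Fix a rational $p\neq1$ sufficiently close to $1$, and then a sufficiently small interval $I$ around $\lambda^*$. For every $\lambda\in I$, the pair $(\beta',\gamma')$ satisfies the hypotheses of Theorem~\ref{thm:cai}. Moreover, the equations
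\[
\mu e^{\psi(X_1)}=p,\qquad \mu e^{\psi(X_2)}=p',\qquad e^{\psi(X_0)}=\mu^{-1/3}
\]
have solutions in $[-\delta,\delta]$. For rational $\lambda$, the numbers $e^{X_i}$, $\beta'$ and $\gamma'$ are algebraic.

Let $G$ be a bipartite subcubic graph. Build $G'$ as follows. Replace every edge by a chain of three links. Through a further link, attach a gadget of bias $X_1$ to the middle junction nearer the left side, and a gadget of bias $X_2$ to the other middle junction. To each original vertex $v$, attach $3-\deg_G(v)$ gadgets of bias $X_0$ through links. The graph $G'$ is simple and subcubic.

Suppose first that these biases are realized exactly. Each original vertex then has effective field $\mu^{\deg_G(v)/3}$. Distribute this field equally among its incident edges. Every edge of $G$ now carries the matrix
\[
\begin{pmatrix}\mu^{2/3}Q_{++}&\mu^{1/3}Q_{+-}\\ \mu^{1/3}Q_{-+}&Q_{--}\end{pmatrix}
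=Q_{--}\begin{pmatrix}1&\beta'\\ \gamma'&1\end{pmatrix}.
\]
Reverse the spins on the right side of $G$. This shows that $Z_{G'}(\beta,\gamma,\lambda)$ equals $Z_G(\beta',\gamma',1)$ times an efficiently computable positive factor, namely the product of the link and gadget normalizations and powers of $Q_{--}$.

Finally, use Lemma~\ref{lem:gadget} to realize each of the $O(|V(G)|)$ biases within $\varepsilon/(C|V(G)|)$, for a large constant $C$. All weights are positive and $\psi'\le1$. After normalization, each configuration weight therefore changes by a factor in $[e^{-\varepsilon/2},e^{\varepsilon/2}]$, and so does their sum. This is an approximation-preserving reduction from the problem in Theorem~\ref{thm:cai}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose rationally independent $c,s>0$ with $1<s/c<1+1/(N+1)$. Then $js<(j+1)c$ for $1\le j\le N+1$. The values of $d$ giving a $j$-window form the interval
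\[
K_j=\Big(\frac{c}{j+1},\ \frac{s}{j+1}\Big).
\]
The wall interval $J_j$ begins where $K_j$ ends. It ends before $c/j$, because $(c+s)/(2j+1)<c/j$. In decreasing order of $d$, we thus have the disjoint nonempty intervals
\[
J_1,\ K_1,\ J_2,\ K_2,\ \dots,\ K_N,\ J_{N+1},
\]
all contained in $(0,c)$.

In each interval choose a point outside the rational span of $c$ and $s$. This gives finitely many generic profiles. Take $\Lambda$ large enough for Theorems~\ref{thm:window}, \ref{thm:wall} and~\ref{thm:hard} in all these cases. Choose positive rationals $q,t$ strictly within a factor $2$ of $\Lambda^c,\Lambda^s$, and put $\beta=qt$ and $\gamma=1/t$.

Let $A_j$ and $B_j$ be the sets of fields fitting the chosen $j$-window and $j$-wall. Since $a=\lambda\beta/\gamma$, these sets are annuli. For large $\Lambda$ they are disjoint and occur in the stated order. Items 1, 2 and 3 follow from Theorems~\ref{thm:window}, \ref{thm:wall} and~\ref{thm:hard}.

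For item 4, we may assume that $q\ge4$, $t\ge1$ and $at\ge8$ at all the positive fields concerned. Uniqueness on the two-sided infinite path is standard. On the $(k+1)$-regular tree with $k\ge2$, monotonicity reduces uniqueness to showing that the increasing bounded map $f(z)=at^{k-1}H(z)^k$ has only one positive fixed point.

By \eqref{eq:Hlow}, any fixed point satisfies $z\ge8$ and $z\ge2\min\{z,q\}^2$. Hence $z>q$, and then $z\ge8(q/2)^k$. By \eqref{eq:chi},
\[
f'(z)=k\chi(z)<kq/z\le k/2^{k+1}<1.
\]
So $f(z)-z$ has negative derivative at each of its zeros, and therefore has only one zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The profile $(19,21,10)$ is a $1$-window. Multiplying one parameter by a number of modulus $\Lambda^y$ shifts the profile as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Parameter & Shift of $(c,s,d)$ & $y$ & Resulting profile & Type\\
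\hline
$\lambda$ & $(0,0,-y)$ & $-1$ & $(19,\,21,\,11)$ & $1$-wall\\
$\lambda$ & $(0,0,-y)$ & $2.5$ & $(19,\,21,\,7.5)$ & $2$-wall\\
$\beta$ & $(y,0,-y)$ & $-1$ & $(18,\,21,\,11)$ & $1$-wall\\
$\gamma$ & $(y,-y,y)$ & $-2.1$ & $(16.9,\,23.1,\,7.9)$ & $2$-wall\\
\hline
\end{tabular}
\end{center}
All defining inequalities are strict. Perturb the starting profile slightly so that $1,c,s,d$ are rationally independent. Then it and the four shifted profiles are generic and retain their types.

For large $\Lambda$, choose a positive rational triple fitting the window. Theorem~\ref{thm:window} applies on a neighborhood of this triple. By Theorem~\ref{thm:wall}, the set $U$ avoids the corresponding circles among
\[
|\lambda|=\Lambda^{-1}\lambda_0,\qquad|\lambda|=\Lambda^{2.5}\lambda_0,\qquad
|\beta|=\Lambda^{-1}\beta_0,\qquad|\gamma|=\Lambda^{-2.1}\gamma_0.
\]
The first two circles separate $\lambda_0$ from $0$ and $\infty$. On the last two, $|\beta\gamma|>1$, so they separate $\beta_0$ from $1/\gamma_0$ and $\gamma_0$ from $1/\beta_0$.
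\end{proof}

\section{Concluding remarks and questions}\label{sec:end}

A zero-free region need not extend to a trivial point, and ferromagnetic approximability need not be governed by a threshold or by regular trees. Both failures come from subdivided trees, with a different subdivision length responsible for each wall. Three questions remain.

Our separation results concern one varying parameter at a time. The window inequalities remain true when $c$ decreases with $s$ and $d$ fixed. This suggests that a coordinated change of the parameters may connect our islands to $\beta\gamma=1$.

\begin{question}
For graphs of a fixed maximum degree, with pinnings, does the closure of every component of the zero-free locus in $\C^3$ contain a trivial point, allowing for exchange of the spins?
\end{question}

The construction needs vertices of degrees two and three to push the exponent in opposite directions. It gives no counterexample for the Ising or hard-core model.

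\begin{question}
Do Conjecture~3 of \cite{SY} and the connectivity conjecture of \cite{dBB} hold for every maximum degree?
\end{question}

Finally, our interaction depends on the desired number of transitions.

\begin{question}
Can a single pair $(\beta,\gamma)$ have infinitely many computational transitions in $\lambda$?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{Bar} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem{BGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg and D.~\v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. \emph{SIAM J. Comput.} 49, 2020.
\bibitem{dBB} D.~de Boer, P.~Buys, L.~Guerini, H.~Peters and G.~Regts. Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial. arXiv:2104.11615.
\bibitem{CGG} J.-Y.~Cai, A.~Galanis, L.~A.~Goldberg, H.~Guo, M.~Jerrum, D.~\v{S}tefankovi\v{c} and E.~Vigoda. \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. \emph{J. Comput. System Sci.} 82, 2016.
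\bibitem{FGY} W.~Feng, H.~Guo and M.~Yang. Rapid mixing in positively weighted restricted Boltzmann machines. arXiv:2604.00963.
\bibitem{GJP} L.~A.~Goldberg, M.~Jerrum and M.~Paterson. The computational complexity of two-state spin systems. \emph{Random Structures Algorithms} 23, 2003.
\bibitem{GLL} H.~Guo, J.~Liu and P.~Lu. Zeros of ferromagnetic 2-spin systems. \emph{SODA}, 2020.
\bibitem{GL} H.~Guo and P.~Lu. Uniqueness, spatial mixing, and approximation for ferromagnetic 2-spin systems. \emph{ACM Trans. Comput. Theory} 10, 2018.
\bibitem{LLY} L.~Li, P.~Lu and Y.~Yin. Correlation decay up to uniqueness in spin systems. \emph{SODA}, 2013.
\bibitem{LLZ} J.~Liu, P.~Lu and C.~Zhang. The complexity of ferromagnetic two-spin systems with external fields. \emph{RANDOM}, 2014.
\bibitem{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.
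\bibitem{PR19} H.~Peters and G.~Regts. On a conjecture of Sokal concerning roots of the independence polynomial. \emph{Michigan Math. J.} 68, 2019.
\bibitem{PRR} H.~Peters, G.~Regts and J.~Reppekus. Decay of correlations and zeros for the hard-core model. arXiv:2603.17858.
\bibitem{Reg} G.~Regts. Absence of zeros implies strong spatial mixing. arXiv:2111.04809.
\bibitem{ShS} S.~Shao and K.~Shi. Zero-freeness is all you need: a Weitz-type FPTAS for the entire Lee--Yang zero-free region. arXiv:2509.06623.
\bibitem{SY} S.~Shao and X.~Ye. Strong spatial mixing for general 2-spin systems: a unified approach from zero-freeness. arXiv:2401.09317.
\bibitem{SS} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42, 2014.
\bibitem{Wei} D.~Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.
\end{thebibliography}
\end{document}
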